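\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\X}{\mathcal X}
\newcommand{\Zh}{\widehat Z}
\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title{The smallest isospectral maximal arithmetic $2$-orbifolds, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linowitz and Voight found, by a computer enumeration of quaternion orders, the smallest isospectral and nonisometric pairs of $2$-orbifolds defined by maximal arithmetic Fuchsian groups. We give a proof of their theorem that can be checked by hand from the published tables of totally real fields.
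\end{abstract}

\maketitle

\subsection*{Introduction}

In 1980, Vign\'eras \cite{Vi} showed that the Laplace spectrum does not determine a hyperbolic surface, using nonconjugate maximal orders in a quaternion algebra. Small examples of this kind are delicate. A pair of signature $(0;2,2,3,3)$ proposed by Maclachlan and Rosenberger turned out not to be isospectral \cite{BFS}, because of the selectivity phenomenon of Chinburg and Friedman \cite{CF2}. Linowitz and Voight \cite{LV} then settled the question for maximal groups.

\begin{thma}[Linowitz--Voight]
Two isospectral and nonisometric $2$-orbifolds defined by maximal arithmetic Fuchsian groups have area at least $23\pi/6$. Up to isometry, exactly three pairs have this area.
\end{thma}

Their proof bounds the base field in each degree up to $9$ by an iterative argument. It then uses \textsc{Magma} to list the algebras and Eichler orders over each field, to compute type numbers and class fields, and to search for a unit that disproves isospectrality in each selective case.

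\subsection*{Summary}

The proof given here computes no order, class group or unit group. We show that selectivity \emph{always} destroys isospectrality, so that the algebra and the level give way to one unramified quadratic extension of the base field $F$. We then count cone points and mirrors, which restricts the factorization of $2$ in $F$. A single discriminant inequality now leaves a few quadratic fields and at most $64$ others. Of the latter, one carries examples, one has too large an area, and $62$ are dismissed by the signs of a few elements, all printed below.

Like \cite{LV}, we rely on tables of number fields. We quote, without reproving them, lists of totally real fields of degrees $3$ to $7$ and root discriminant below $14$ \cite{Vo}, and the fact that totally real cubic fields of discriminant below $1957$ have class number one \cite{An}. The quoted lists and the arithmetic below have not been rechecked by machine.

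Several ideas are borrowed. Applying discriminant bounds to the class field that occurs in Borel's volume formula is due to Chinburg and Friedman \cite{CF1}. Lemma \ref{transport} is the mechanism of \cite{Vi,CF2}, and the rigidity of four-groups used in Proposition \ref{mirror} is in the spirit of \cite{CF3}. Recovering the algebra from the lengths is Reid's argument \cite{Re}. The signed count in Proposition \ref{crit} is an elementary case of a calculation of Labesse and Langlands \cite{LL}; see Bartel and Page \cite{BP} for the automorphic approach to isospectrality. The examples, and the use of the signature to bound a $2$-rank, come from \cite{LV}.

Section 1 fixes notation, Section 2 treats isospectrality, Section 3 verifies the three pairs, and Section 4 proves Theorem A.

\section{Quaternionic orbifolds}

In this section we recall Borel's description of the maximal groups \cite{Bo}.

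\subsection*{Quaternion algebras and trees}

Let $F\subset\R$ be totally real of degree $n$ and discriminant $d$, and let $v_0$ be its given real place. Let $B$ be a quaternion division algebra over $F$, ramified exactly at the other real places and at a finite set $D$ of primes, so that $|D|\equiv n-1\pmod 2$. Put $G=B^\times/F^\times\subset\mathrm{PGL}_2(\R)$ and $G^+=G\cap\mathrm{PSL}_2(\R)$. The \emph{label} of $\gamma\in G$ is $\nrd\gamma\in F^\times/F^{\times2}$. Hats denote finite adelic points.

A fixed maximal order marks a vertex in the tree of $\mathrm{PGL}_2(F_\p)$ for each $\p\notin D$. For a finite set $N$ of primes disjoint from $D$, let $\X_N$ consist of the families $x=(x_\p)_{\p\notin D}$ in which $x_\p$ is an edge for $\p\in N$, a vertex otherwise, and the marked vertex for almost all $\p$. Let $\Gamma_x$ and $\Gamma_x^\pm$ be the stabilizers of $x$ in $G^+$ and $G$, and let $X_x$ be the quotient of the hyperbolic plane by $\Gamma_x$.

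Every cocompact maximal arithmetic Fuchsian group is conjugate to some $\Gamma_x$, and $G$ is the commensurator of $\Gamma_x$. By strong approximation, the norm one elements fixing $x$ are dense in the stabilizer of $x_\p$ in $\mathrm{SL}_2(F_\p)$. So for $x\in\X_\emptyset$ the group $\Gamma_x$ fixes no other family. It is therefore maximal, and for $y\in\X_\emptyset$ the orbifolds $X_x,X_y$ are isometric if and only if $y\in Gx$.

Let $K/F$ be the largest abelian extension of exponent dividing $2$ that is unramified at all finite primes and split at $D\cup N$, and put $T=[K:F]$. The group $\widehat G$ is transitive on $\X_N$. Choose a base point $x_0$, and define the \emph{class} $[gx_0]\in\Gal(K/F)$ to be the Artin symbol of $\nrd g$. Strong approximation gives
\begin{equation}\label{orbits}
y\in G^+x\iff[y]=[x],\qquad y\in Gx\iff[y]\in\langle\sigma\rangle[x],
\end{equation}
where $\sigma$ is complex conjugation at $v_0$.

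\subsection*{Volume formula}

The labels of $\Gamma_x$ form the group $W$ of totally positive square classes with even valuation outside $D\cup N$. By class field theory $|W|=2^{|D\cup N|}T$, and this is the index of the norm one group in $\Gamma_x$. Borel's formula thus reads
\begin{equation}\label{area}
\mu:=\frac{\operatorname{area}X_x}{2\pi}=\frac{4d^{3/2}\zeta_F(2)}{(4\pi^2)^nT}\prod_{\p\in D}\frac{\mathrm N\p-1}2\prod_{\p\in N}\frac{\mathrm N\p+1}2 .
\end{equation}
For $n=2$, $D=\{\p\}$ and $N=\emptyset$, the functional equation and Siegel's formula \cite{Za} give
\begin{equation}\label{siegel}
\mu=\zeta_F(-1)\frac{\mathrm N\p-1}{2T},\qquad \zeta_F(-1)=\frac1{60}\sum_{b^2<d,\ b\equiv d\ (2)}\sigma_1\Bigl(\frac{d-b^2}4\Bigr),
\end{equation}
where $\sigma_1$ is the sum of divisors.

\begin{rmk}\label{cusps}
The maximal groups with cusps are the groups $\Gamma_0(m)^+$ with $m$ squarefree. The number of their eigenvalues up to $\frac14+R^2$ is $\frac\mu2R^2-\frac2\pi R\log R+\frac R\pi(2+\log\frac\pi{2m})+o(R)$ \cite[Corollary 2]{JST}. This determines $m$, and a compact orbifold has no term in $R\log R$. So these groups belong to no pair.
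\end{rmk}

\section{Isospectrality and selectivity}

In this section we attach a quadratic extension of $F$ to every pair.

\subsection*{Conjugacy classes via fixed points}

For $1\ne\gamma\in G$ write $E=F(\gamma)$, $Z=E^\times/F^\times$ and $Z^+=Z\cap G^+$. Let $\Fix(\gamma)\subset\X_N$ be the fixed set of $\gamma$, and $\Fix_c(\gamma)$ its part of class $c$. If $\gamma\in G^+$, then $Z^+$ is its centralizer in $G^+$. In that case $gx\mapsto g^{-1}\gamma g$ identifies the $Z^+$-orbits on $\Fix_{[x]}(\gamma)$ with the conjugacy classes of $\Gamma_x$ inside the $G^+$-class of $\gamma$, and stabilizers with centralizers.

\begin{lem}\label{transport}
The group $\Zh$ permutes the $Z^+$-sets $\Fix_c(\gamma)$, multiplying $c$ by an arbitrary element of $\Gal(K/K\cap E)$. This subgroup is all of $\Gal(K/F)$ if $D\neq\emptyset$ or if $\gamma$ is elliptic.
\end{lem}

\begin{proof}
The group $\Zh$ is commutative, and the Artin symbols of norms from $E$ fill $\Gal(K/K\cap E)$. A prime of $D$ splits in $K$ and not in $E$. If $D=\emptyset$ and $\gamma$ is elliptic, then $n$ is odd and $E$ is totally complex. But a quadratic subextension of $K$ ramifies at an even number of real places, by reciprocity applied to $-1$.
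\end{proof}

\subsection*{Selectivity}

\begin{defn}
Let $L/F$ be a quadratic extension, unramified at all finite primes, with character $\chi$. Let $r\equiv n\pmod2$ be the number of real places of $F$ that split in $L$. The triple $(F,D,L)$ is \emph{admissible} if every prime of $D$ splits in $L$, if $r\ge1$, and if $r\geq2$ when $D=\emptyset$.
\end{defn}

\begin{prop}\label{crit}
\textup{(a)} If $D\ne\emptyset$, then all $X_x$ with $x\in\X_N$ are isospectral.

\textup{(b)} A compact pair as in Theorem A has the form $X_x,X_y$ with the same $F\subset\R$, $B$ and $N$. Moreover $(F,D,L)$ is admissible for some $L\subset K$ in which $v_0$ splits.
\end{prop}

\begin{proof}
(a) By \eqref{area} and Lemma \ref{transport}, the geometric side of the Selberg trace formula does not depend on $x$.

(b) Isospectral compact orientable hyperbolic $2$-orbifolds have the same length spectrum, with multiplicities \cite[Theorem 1.1]{DS}. If $\gamma\in G^+$ is hyperbolic of length $\ell$, then $2+2\cosh\ell=(\trd\gamma)^2/\nrd\gamma$. This number exceeds $4$ at $v_0$ and at no other place, so it generates $F$; also $F(e^\ell)\cong F(\gamma)$. Conversely, a quadratic subfield of $B$ in which $v_0$ splits has a unit with no power in $F$, and a power of that unit is hyperbolic in $\Gamma_x$. So the lengths determine $F\subset\R$ and these subfields, hence $B$. By Skolem--Noether, all elements of length $\ell$ are conjugate under $G$, and hence under $G^+$ because $Z\ne Z^+$.

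If $x_\p$ is a vertex, strong approximation gives a hyperbolic element of $\Gamma_x$ of norm one whose characteristic polynomial is irreducible modulo $\p$. It fixes no edge at $\p$. Since a conjugate lies in $\Gamma_y$, the component $y_\p$ is a vertex too. By symmetry the two sets $N$ agree.

As $y\notin Gx$, by \eqref{orbits} there is a character $\chi$ of $\Gal(K/F)$ with $\chi(\sigma)=1$ and $\chi[x]\ne\chi[y]$. Its field $L$ is admissible unless $D=\emptyset$ and $r=1$. In that case $L$ embeds in $B$, so there is a hyperbolic $\gamma\in\Gamma_x$ with $E=L$. Let $m(c)$ be the sum of the primitive lengths of the closed geodesics of length $\ell(\gamma)$ on the orbifold of class $c$. By Lemma \ref{transport}, $m(c)$ depends only on $\chi(c)$. Since $m[x]=m[y]$, we get $\sum_c\chi(c)m(c)=0$.

On the other hand, $m(c)$ is the length of $Z^+\backslash(\R\times\Fix_c(\gamma))$, where $\R$ is the axis of $\gamma$. The $\Zh$-orbit of $u\in\Fix(\gamma)$ therefore contributes $\chi[u]\vol(Z^+\backslash(\R\times\Zh))/\vol(\Zh_u)$ to the sum. So the sum is a nonzero multiple of a product of local sums, almost all equal to $1$. At a prime split in $L$, in particular at a prime of $N$, the local terms all have one sign. At an inert prime of norm $q$, the local torus is compact and $\gamma$ fixes a ball, of radius $k$ say. The sign alternates with the distance from the center, so the local sum is proportional to
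\[1-(q+1)+(q+1)q-\dots+(-1)^k(q+1)q^{k-1}=(-q)^k.\]
Thus $\sum_c\chi(c)m(c)\neq0$, a contradiction.
\end{proof}

\section{The smallest pairs: examples}

In both examples $N=\emptyset$ and $D=\{\p\}$, where $\p$ is the only prime above $2$ and has norm $2$. We shall see that $T=2$. By \eqref{orbits} and Proposition \ref{crit}(a), each place $v_0$ that splits in $K$ then gives exactly one pair, and the other real places give none.

\subsection*{Pair 1}

Let $F=\Q(\sqrt{34})$. Its genus field is $\Q(\sqrt2,\sqrt{17})$, in which $\p$ splits because $17\equiv1\pmod 8$. So $T=2$, and \eqref{siegel} gives $\zeta_F(-1)=23/3$ and $\mu=23/12$. The two real places are exchanged by an automorphism fixing $\p$, so they give the same pair.

\subsection*{Pairs 2 and 3}

Let $F=\Q(\theta)$, where $\theta$ is a root of $f=x^4-6x^2-2x+2$; here $d=21200$ and $\p=(\theta)$. The polynomial
\[X^2-(\theta^3+\theta+1)X+(\theta^3+12\theta^2+5\theta-4)\]
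reduces to $X(X-1)$ modulo $\p$. Its discriminant $1-2\theta-\theta^2$ is a unit, positive exactly at the two negative roots of $f$. So it defines an admissible $L$ with $r=2$.

The polynomial $f$ has two distinct roots modulo $5$, one modulo each of $7,11,17$, and none modulo $3,13,19$. Bounding the Euler factor at each $p\ge23$ by $(1-p^{-2})^{-4}$, we obtain $1.89<T\mu/2<1.99$. If $T\ge4$ then $\mu<1$, which Theorem \ref{main} below forbids; so $T=2$. The factorization modulo $7$ shows that $F$ has no quadratic subfield. Hence all cone orders lie in $\{2,3,4,6\}$, so $12\mu\in\Z$ and $\mu=23/12$. As $F$ has no nontrivial automorphism, the two negative roots generate different subfields of $\R$ and give different pairs.

\section{The smallest pairs: proofs}

\begin{thm}\label{main}
Let $(F,D,L)$ be admissible, let $N=\emptyset$, and suppose that $\mu\le23/12$. Then $T=2$, and $(F,D)$ is one of the two examples of Section \textup3.
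\end{thm}

\begin{proof}[Proof of Theorem A]
Consider a pair of area at most $23\pi/6$. Remark \ref{cusps} and Proposition \ref{crit}(b) provide $N$ and an admissible triple. If $N\ne\emptyset$, then deleting $N$ strictly decreases \eqref{area}, since it cannot decrease $T$. But by Theorem \ref{main} and Section 3, the value for $N=\emptyset$ is $23/12$. So $N=\emptyset$, and the pair is one of the three found above.
\end{proof}

We prove Theorem \ref{main} in three steps: (1) we count cone points; (2) we bound $d$ from both sides; (3) we examine signs. Choose $v_0$ split in $L$. When $|D|=1$ we write $D=\{\p\}$ and $q=\mathrm N\p$. A subscript on a prime denotes its norm, and $\q$ denotes a prime outside $D$.

\subsection*{Counting cone points (1)}

By Lemma \ref{transport}, the cone orders $e_i$ and the genus $g$ of $X_x$ do not depend on $x$. Since $\mu=2g-2+\sum(1-1/e_i)<2$,
\begin{equation}\label{few}
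g=0\text{ with at most $7$ cone points,}\quad\text{or}\quad g=1\text{ with at most $3$.}
\end{equation}
In particular the quotient $W$ of $\Gamma_x$ has order at most $64$. The \emph{label} of a cone point of even order is that of its involution. An involution with label $a$ generates $F(\sqrt{-a})\subset B$, so $a$ belongs to
\[I=\{a\in W:\ -a\text{ is a nonsquare at every prime of }D\}.\]

\begin{lem}\label{cones}
\textup{(a)} Every $a\in I$ labels a cone point.

\textup{(b)} If $2\notin W$, then every $a\neq1$ in $I$ labels at least two cone points.

\textup{(c)} If all primes of $D$ have norm $2$, then there is a cone point of odd order.
\end{lem}

\begin{proof}
(a) The field $E=F(\sqrt{-a})$ embeds in $B$. Outside $D$, the element $\gamma=\sqrt{-a}$ is locally a scalar times a unit, so $\Fix(\gamma)\ne\emptyset$. Apply Lemma \ref{transport}.

(b) Suppose that $Z$ is transitive on $\Fix_c(\gamma)$, so that $\Zh$ is transitive on $\Fix(\gamma)$. No $\q\mid2$ splits in $E$, for $\operatorname{diag}(1,-1)$ would fix vertices both on and off its apartment. An involution fixing a vertex at $\q\mid 2$ also fixes one of its $\mathrm N\q+1$ neighbors. Take $y\in\Fix_c(\gamma)$, and move it to such a neighbor at each $\q$ with $\operatorname{ord}_\q2$ odd. There is at least one such $\q$, as $2\notin W$. The class is unchanged because $(2)$ has trivial Artin symbol, so the new family is $zy$ for some $z\in E^\times$.

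At every split prime $z$ fixes a vertex. Hence $z/\bar z$ is a unit, and so a root of unity. Since $a\ne1$ we have $\sqrt{-1}\notin E$, so an odd power of $z$ lies in $F^\times\cup F^\times\sqrt{-a}$. Then $\nrd z$ has even valuation at $\q$, although $z$ moves a vertex there to a neighbor. This is impossible.

(c) The field $E=F(\sqrt{-3})$ embeds in $B$; let $\omega=(-1+\sqrt{-3})/2$, and take $\q\mid3$. If $\sqrt{-3}$ fixes a vertex at $\q$, then it fixes at most two neighbors, while $\omega$ is scalar modulo $\q$ and fixes them all. So in any case $\Fix(\omega)\setminus\Fix(\sqrt{-3})$ is nonempty. Being stable under $\Zh$, it meets every class. Its points have stabilizers of odd order in $Z$, because $\sqrt{-3}$ is the only involution of $Z$.
\end{proof}

\begin{prop}\label{mirror}
Suppose that $|D|\le1$ and $2\notin W$; the latter is automatic if $D=\emptyset$. Then $T=2$.

Suppose also that every prime above $2$ splits in $L$. Then $D=\{\p\}$, $g=1$, and there are exactly three cone points, with labels $1,a,a$ for some $a\ne1$. Moreover all of $W$ has even valuation at $\p$, and $q\ne2,5$.
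\end{prop}

\begin{proof}
If $D=\emptyset$, then $n$ is odd, so $2\notin W$, and $I=W$. Lemma \ref{cones} gives at least $2T$ cone points, whence $T=2$ and $g=0$.

If $D=\{\p\}$, then $W\setminus I$ is empty or a coset of the subgroup $W_0\subset W$ of squares at $\p$. An element of order $4$ would have label $2$, so there is none. Hence $W$ is generated by $I$ and $2g$ further elements. Suppose that $T\ge4$. Then $I\neq\emptyset$, so $|I|\ge|W|/2\ge4$. By Lemma \ref{cones} and \eqref{few}, $I=W_0$ has order $4$ and $g=0$. But then $I$ does not generate $W$. So $T=2$ and $K=L$.

Now let all primes above $2$ split in $L$. As $\sigma=1$, the group $\Gamma_x^\pm$ induces an orientation-reversing involution of $X_x$. Its labels form a group $W^\pm$ of order $2|W|$ that does not depend on $x$. Put
\[M=\{b\in W^\pm\setminus W:\ -b\text{ is a nonsquare at every prime of }D\}.\]
For $b\in M$ we have $F(\sqrt{-b})\ne L$ by admissibility. As in Lemma \ref{cones}(a), $M$ is therefore the set of labels of reflections in $\Gamma_x^\pm$, for every $x$.

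Define a graph $\mathcal G_x$ on $M$ by joining $b\neq b'$ when $\Gamma_x^\pm$ contains commuting reflections with these labels. The fixed set of the involution consists of at most $g+1$ disjoint circles, made of mirrors. Along a circle the label changes only at a cone point of even order, and then along an edge $bb'$ of $\mathcal G_x$; that cone point has label $bb'$. So $\mathcal G_x$ has at most $g+1$ components.

\emph{If $[x]\ne[y]$, then $\mathcal G_x$ and $\mathcal G_y$ have no common edge.} Indeed, an edge gives anticommuting $i,j\in B$ with $i^2=-b$ and $j^2=-b'$, and any two such pairs are conjugate. After moving $y$ by $G$, a common edge would give one pair fixing both $x$ and $y$. At an odd prime $\q$, suitable multiples of $i,j$ generate a maximal order, so they fix only one vertex. Thus $x$ and $y$ differ only above $2$, and $[x]=[y]$.

Suppose that $g=0$ and $M\ne\emptyset$, so that $|M|\geq2$. Two edge-disjoint connected graphs on $M$ require $|M|\ge4$, which excludes $D=\emptyset$. So $|M|=4$ and the graphs are complementary paths, say $b_1b_2b_3b_4$ and $b_3b_1b_4b_2$. The circle of $X_x$ traverses each edge at least twice. This gives six cone points with labels $b_1b_2=b_3b_4$ or $b_2b_3$. As $b_1b_3\in I$ labels two more, we contradict \eqref{few}.

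So $D=\{\p\}$ and $|W|=4$. If $M=\emptyset$, then the involution acts freely and $W_0=W$, so $I$ is $W$ or $\emptyset$. In the first case the number of cone points is even and at least $7$, against \eqref{few}. In the second case $W^\pm\cong(\Z/2\Z)^3$ is a quotient of the fundamental group of a projective plane or a Klein bottle, which is impossible.

Hence $g=1$ and $M\ne\emptyset$. If $I$ were empty, $\mathcal G_x$ would have four isolated vertices. So $|I|\ge2$, and Lemma \ref{cones} with \eqref{few} gives $I=W_0=\{1,a\}$ and the three cone points. Every element of $W$ is $\pm1$ times a square at $\p$. Finally $q\ne5$ since $1\in I$, and $q\ne2$ by Lemma \ref{cones}(c).
\end{proof}

\subsection*{Bounding the discriminant (2)}

Let $\tau(x)=9(\sin x-x\cos x)^2/x^6$ and $h(x)=\tau(0.85x)$. Poitou's unconditional inequality \cite{Po} states that a number field of degree $m$ and discriminant $\Delta$, with $r_1$ real places, satisfies
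\begin{multline*}
\log|\Delta|\ge m\Bigl(\gamma_0+\log4\pi-\int_0^\infty\frac{1-h}{\sinh x}\,dx\Bigr)+r_1\int_0^\infty\frac{h\,dx}{2\cosh^2(x/2)}\\
-4\int_0^\infty h\,dx+4\sum_{\mathfrak P,\,k\ge1}\frac{\log \mathrm N\mathfrak P}{1+\mathrm N\mathfrak P^k}\,h(k\log \mathrm N\mathfrak P).
\end{multline*}
Here $\gamma_0$ is Euler's constant, and to five decimals the integrals are $0.38537$, $0.72766$ and $2.21759$. Put
\[w(q)=6\log q\sum_{k\ge1}\frac{h(k\log q)}{1+q^k},\qquad c(q)=w(q)+\log\frac{q^2}{2(q+1)}.\]
Rounded down, their first values are as follows; for $q\ge17$ the logarithm alone exceeds $2$.
\[\begin{array}{c|cccccccccc}
q&2&3&4&5&7&8&9&11&13&16\\\hline
w&2.250&1.737&1.402&1.162&0.840&0.727&0.634&0.494&0.393&0.289\\
c&1.845&1.854&1.872&1.896&1.959&1.995&2.033&2.111&2.191&2.308
\end{array}\]

Let $K'/F$ be abelian of degree $t$ and unramified at all finite primes, with $r'$ split real places and residue degrees $f_{\mathfrak l}$. Put $\Lambda=\frac32\log d-n\log4\pi^2$. Poitou's inequality for $K'$, and \eqref{area} with $\mu\le 23/12$, give
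\begin{align}
\Lambda&\ge0.4085\,n+1.0914\,r'-\frac{13.306}t+\sum_{\mathfrak l}\frac{w(\mathrm N\mathfrak l^{f_{\mathfrak l}})}{f_{\mathfrak l}},\label{lower}\\
\Lambda&\le\log\frac{23T}{48}-\sum_{\p\in D}\log\frac{\mathrm N\p^2}{2(\mathrm N\p+1)}+\sum_{\q\notin D}\log(1-\mathrm N\q^{-2}).\label{upper}
\end{align}
Take $K'\subset K$ and subtract. Every prime then incurs a positive \emph{cost}. A prime of $D$ costs $c(\mathrm N\p)\ge1.845$. A prime outside $D$ of norm $2,3,4$ costs at least $0.98,\,0.43,\,0.20$, respectively. If it splits completely and has norm $2,4,8,16$, it costs at least $2.5,\,1.46,\,0.74,\,0.29$.

If $T\ge4$, then $D\ne\emptyset$ by Proposition \ref{mirror}, so $T\le32$. For $K'=K$ the total cost is therefore at most
\[6.611-0.4085n-1.0914r\ \ (T=2),\qquad 3.978-0.4085n\ \ (T=4),\qquad 3.15-0.4085n\ \ (T\ge8).\]
Since $\Q$ has no admissible $L$, either $n=2$ and $|D|=1$, or we are in one of the following cases. The \emph{slack} bounds what remains after paying $1.845$ for each prime of $D$.
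\[\begin{array}{c|ccccccc}
n&3&3&4&4&5&6&7\\\hline
T&2&2&2&4&2&2&2\\
r&3&1&2&2&3&2&3\\
|D|&0&2&1&1&0&1&0\\
\text{slack}&2.12&0.61&0.95&0.50&1.30&0.14&0.48
\end{array}\]
In the fourth column $K$ has no totally real quadratic subextension, since taking it as $K'$ would bound the total cost by $1.31$. This is why $r=2$ there.

We now take the degrees in turn, using repeatedly that $\chi((2))=1$.

\smallskip\noindent\emph{Degree $2$.} For $T=2$ and $q=2,3,4,5,7,\ge9$, inequality \eqref{upper} gives $d<172,121,96,81,62,52$. Doubling $T$ multiplies these bounds by $2^{2/3}$. By genus theory, $T=8$ needs $d\ge660$ and $T\ge16$ needs $d\ge4620$, so $T\le4$. Thus $K$ is generated by the square roots of coprime fundamental discriminants with product $d$: two positive ones if $T=2$, and three if $T=4$.

If $q$ is prime, it is inert in none of the corresponding quadratic fields. For $q=2,3,5,7$ this forces $d=136$ (with $q=2$) or $d\ge204,156,105,168$ when $T=2$, and $d\ge476,264,220,168$ when $T=4$. Only $d=136$ survives. If $q=4$, then $d\equiv5\pmod8$, so $(d,T)=(85,2)$. If $q\ge9$, then $(d,T)=(40,2)$ or $(60,4)$. In these three cases $\zeta_F(-1)=3,\,7/6,\,2$, and \eqref{siegel} gives $\mu\ge2$.

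\smallskip\noindent\emph{Degree $3$.} If $D=\emptyset$, then the class number is even and $d<1520$, contrary to \cite{An}. If $|D|=2$, then all primes of norm $2$ lie in $D$. A prime above $2$ outside $D$ would then have norm $4$ or $8$ and split in $L$, which costs too much. So $D$ contains all primes above $2$.

\smallskip\noindent\emph{Degree $4$, $T=2$.} No prime outside $D$ has norm $2$, and none of norm $4$ splits. Proposition \ref{mirror} excludes $(2)=\p_2\q_8$.

Suppose that $(2)=\q_{16}$, so that $q$ is odd and the second part of Proposition \ref{mirror} applies. Then $W$ has order $4$ and even valuations everywhere. So $F$ has exactly two further quadratic extensions unramified at all finite primes. In both, $\p$ is inert and $(2)$ splits. Neither is totally real, since \eqref{lower} would give $\Lambda\geq-0.37+w(q^2)/2$, against \eqref{upper}. By Hilbert reciprocity, each shares an even number of ramified real places with $L$. Hence one of them is totally complex, say $E=F(\sqrt{-a'})$ with $a'\in I$. As $2$ is unramified in $E$, we have $a'\ne1$, so $a'=a$.

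Take $y\in\Fix(\sqrt{-a})$ whose component at $(2)$ is on the apartment of $E$. Its $15$ neighbors off the apartment are also fixed and have the same class. They lie in one $Z$-orbit, because only two cone points have label $a$. An element of $Z$ taking one to another fixes $y$. So some cone order is divisible by $30$, and $\mu\ge\frac12+\frac12+\frac{29}{30}>\frac{23}{12}$. This excludes $(2)=\q_{16}$.

\smallskip\noindent\emph{Degree $4$, $T=4$.} Here $2\in W$ by Proposition \ref{mirror}, and no prime outside $D$ has norm $2$. So $(2)$ is $\p_2^4$, $\p_4^2$, $\p_{16}$ or $\q_4^2$. In the first case each $a\in W\setminus I$ gives a totally complex field $F(\sqrt{-a})\subset K$. There is at most one, since two would produce a totally real one. So $|I|\ge7$, and Lemma \ref{cones} gives eight cone points, against \eqref{few}. In the last case the slack allows no prime of norm $3$ outside $D$.

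\smallskip\noindent\emph{Degree $5$.} Some prime above $2$ is inert in $L$, by Proposition \ref{mirror}. If none has norm $2$, then $(2)=\q_4\q_8$. A prime of norm $2$ must be inert and leaves slack at most $0.32$, so that $(2)=\q_2\q_{16}$ or $\q_2^3\q_4$.

\smallskip\noindent\emph{Degree $6$.} The slack forces $q\le7$. Outside $D$ it forbids primes of norm $2$ or $4$, and split primes of norm $8$ or $16$. For $q=2,3,4,5,7$, inequalities \eqref{lower} and \eqref{upper} place $d/10^6$ in
\[[2.83,3.10],\quad[2.01,2.19],\quad[1.61,1.73],\quad[1.37,1.45],\quad[1.10,1.12].\]
We compare these intervals with the tables \cite{Vo}.
\begin{itemize}
\item If $q=2$, Proposition \ref{mirror} excludes $(2)=\p\q_{32}$. So $(2)=\p^6$ and $64\mid d$, which holds for no field in the interval.
\item If $q=3$, no field in the interval has a prime of norm $3$: that of discriminant $2115281=7^4\cdot881$ contains $\Q(\cos\frac{2\pi}7)$.
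\item If $q=4$, then $(2)=\p^3$, but the only discriminant, $1683101$, is odd.
\item If $q=5$, the discriminants $1387029$, $1397493$, $1416125$ are $5$ modulo $8$. By Stickelberger's theorem $(2)$ has an odd number of prime factors. So it is prime, against Proposition \ref{mirror}.
\item If $q=7$, there is no field in the interval.
\end{itemize}

\smallskip\noindent\emph{Degree $7$.} By \eqref{upper}, $d<2.74\cdot10^7$, so $d$ is $20134393$, $25164057$ or $25367689$. These are $1$ modulo $8$, so $(2)$ has an odd number of prime factors. It is not prime, by Proposition \ref{mirror}, and has no factor of norm $2$. Thus $(2)=\q_4\q_4'\q_8$. One factor must split in $L$, which costs too much.

\smallskip
The surviving cases are listed in Table \ref{ranges}. The ranges come from \eqref{lower}, with $K'=K$, and \eqref{upper}. Where a norm is unspecified, we take the union over the finitely many norms for which the two bounds are compatible.

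\begin{table}[ht]\small
\[\begin{array}{cc|l|l}
n&T&(2)&\text{range of }d\\\hline
3&2&\p_8&[180,610]\\
&&\p_2^3&[440,1220];\ \ [1230,1840]\text{ if $D$ has a prime of norm }3\\
&&\p_2\p_4&[980,1460]\\
&&\p_2^2\p_2'&[1730,2610]\\\hline
4&2&\p_2^4&[12200,23100]\\
&&\p_4^2&[6900,12900]\\
&&\p_{16}&[3300,4580]\\
&&\q_4^2,\ \q_4\q_4'&q=3:[9500,15600];\ \ q=5:[6500,10320];\ \ q\ge7:[3000,7980]\\\hline
4&4&\p_4^2&[14800,20400]\\
&&\p_{16}&[7080,7260]\\
&&\q_4^2&q=3:[20400,24700];\ \ q=5:[13900,16380];\ \ q\ge7:[8900,12700]\\\hline
5&2&\q_4\q_8&[95000,193200]\\
&&\q_2\q_{16},\ \q_2^3\q_4&[137000,168200]
\end{array}\]
\caption{The remaining cases}\label{ranges}
\end{table}

\subsection*{Checking signs (3)}

We now read off from \cite{Vo} the fields that fit a row of Table \ref{ranges}, meaning that they have the stated discriminant, factorization of $2$, and prime of norm $q$. The quartic fields of discriminants $22896$ and $24336$ fit only with $T=4$ and $q=3$. They have two primes of norm $3$, so they are already excluded. All the others appear in Tables \ref{rel} and \ref{abs}, except for the quartic fields of discriminants $12400$ and $21200$.

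For $21200$, Table \ref{ranges} gives $T=2$ and $q=2$, as the theorem asserts. The field of discriminant $12400$ is defined by $x^4-12x^2+31$. It contains $\sqrt5$, so it has no prime of norm $3$ or $7$, and only $T=2$, $q=4$ is possible. It has two primes of norm $5$, so \eqref{upper} requires $d<12200$, a contradiction.

In every row of Table \ref{ranges} we have $r=n-2$, so exactly two real places ramify in $L$. Call $\alpha\in F^\times$ \emph{neutral} if $(\alpha)$ is a square times a product of primes of $D$. Then $\chi((\alpha))=1$, so $\alpha$ has the same sign at these two places. To exclude $(F,D)$ it is therefore enough to give neutral elements whose signs distinguish every two real places.

In Table \ref{rel}, $F=k(\theta)$ with $k$ quadratic and $\theta^2-\beta\theta-\eta=0$, where $\eta$ is totally positive and a unit outside $D$. So $\theta$ is neutral, and it distinguishes the two places above each real place of $k$. The places of $k$ are distinguished by a unit of norm $-1$, or by $1+\sqrt3$ if $k=\Q(\sqrt3)$. Whenever $1+\sqrt3$ or a nonunit $\eta$ is used, Table \ref{ranges} forces $\p$ to be the only prime above $2$, as required.

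\begin{table}[ht]\small
\[\begin{array}{c|rl|rl|rl}
k&d&\beta\ (;\eta)&d&\beta\ (;\eta)&d&\beta\ (;\eta)\\\hline
\Q(\sqrt5)&3600&3+\sqrt5&4225&3&4525&(5+3\sqrt5)/2\\
&7225&8&7625&4+\sqrt5&8000&4+2\sqrt5\\
&9225&3+2\sqrt5&10025&5+2\sqrt5&14400&2\sqrt5\\
&16400&5+\sqrt5&17600&4;\ 3+\sqrt5&19600&7+3\sqrt5\\\hline
\Q(\sqrt2)&8768&1+2\sqrt2&9792&3+\sqrt2&10816&3\\
&12544&2-\sqrt2;\ 2+\sqrt2&14336&2\sqrt2;\ 2+\sqrt2&18432&6-2\sqrt2\\
&18688&4+3\sqrt2&20032&3+3\sqrt2&22784&4+\sqrt2\\\hline
\Q(\sqrt3)&13824&2;\ 2+\sqrt3&21312&3-\sqrt3&&\\\hline
\Q(\sqrt{17})&4913&(1+\sqrt{17})/2&&&&\\\hline
\Q(\sqrt{29})&4205&(1+\sqrt{29})/2&&&&
\end{array}\]
\caption{Quartic fields $k(\sqrt{\beta^2+4\eta})$, with $\eta=1$ unless shown}\label{rel}
\end{table}

In Table \ref{abs}, $F=\Q(\theta)$ with $f(\theta)=0$. The elements before a semicolon are neutral. (Recall that all primes above $2$ lie in $D$ in degree $3$, and that a prime of norm $2$ lies in $D$ in degree $4$.) If there is no semicolon, they distinguish all real places. Otherwise there follows one element for each choice of the remaining prime of $D$ that Table \ref{ranges} and \eqref{upper} allow, with the norm of that prime in brackets. This element is neutral for that choice, and it distinguishes the remaining places.

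Most rows can be checked from the values of $f$ at small integers. For example, when $d=14656$ the values at $-2,\dots,3$ are $10,-3,2,1,-6,5$. So $(\theta)=\p_2$ and $((\theta+1)(\theta-2))=\p_2\q_3^2$. At the roots in increasing order, these two elements have signs $(-,-,+,+)$ and $(+,-,-,+)$.

\begin{table}[htp]\small
\[\begin{array}{r|l|l}
d&f&\text{elements}\\\hline
257&x^3-x^2-4x+3&\theta-1;\ \ \theta\,[3],\ \theta+1\,[5],\ \theta^2-2\,[7]\\
321&x^3-x^2-4x+1&\theta,\ (\theta-1)(\theta+2)\\
361&x^3-x^2-6x+7&\theta-1,\ \theta-2\\
473&x^3-5x-1&\theta,\ \theta+2\\
564&x^3-x^2-5x+3&\theta-1,\ \theta+2\\
756&x^3-6x-2&\theta,\ \theta+2\\
788&x^3-x^2-7x-3&\theta+1;\ \ \theta\,[3],\ \theta-1\,[5]\\
1076&x^3-8x-6&\theta+1;\ \ \theta\,[3]\\
1101&x^3-x^2-9x+12&\theta-2,\ \theta(\theta-3)\\
1229&x^3-x^2-7x+6&\theta-1,\ \theta+2\\
1373&x^3-8x-5&\theta+1,\ \theta-3\\
1524&x^3-x^2-7x+1&\theta,\ \theta-3\\
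1556&x^3-x^2-9x+11&\theta-1;\ \ \theta-2\,[3]\\
1620&x^3-12x-14&\theta+2;\ \ \theta+1\,[3]\\
1772&x^3-x^2-12x+8&\theta,\ \theta-1\\
1944&x^3-9x-6&\theta+1,\ \theta-2\\
2024&x^3-x^2-10x-6&\theta\pm1\\
2296&x^3-x^2-14x-14&\theta+1,\ \theta+2\\
2300&x^3-x^2-8x+2&\theta,\ \theta-3\\\hline
3981&x^4-x^3-4x^2+2x+1&\theta,\ (\theta+1)(\theta-2)\\
4400&x^4-7x^2+11&\theta\pm2;\ \ \theta\,[11]\\
4752&x^4-2x^3-3x^2+4x+1&\theta,\ (\theta+1)(\theta-2)\\
5225&x^4-x^3-8x^2+x+11&(\theta+1)(\theta^2-3),\ (\theta-1)(\theta-3);\\
&&\quad\theta\,[11],\ \theta-2\,[11],\ (\theta+1)(\theta+3)\,[11]\\
5744&x^4-5x^2-2x+1&\theta,\ \theta+1;\ \ \theta-2\,[7]\\
7056&x^4-5x^2+1&\theta,\ (\theta+1)(\theta-2)\\
7600&x^4-9x^2+19&\theta\pm2;\ \ \theta^2+\theta-3\,[4]\\
8112&x^4-5x^2+3&\theta\pm1;\ \ \theta^2+\theta-1\,[4]\\
10512&x^4-7x^2-6x+1&\theta;\ \ \theta^2+\theta-1\,[4],\ \theta^2-2\,[9]\\
14272&x^4-2x^3-5x^2+2x+3&\theta\pm1;\ \ \theta\,[3]\\
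14656&x^4-2x^3-4x^2+4x+2&\theta,\ (\theta+1)(\theta-2)\\
15952&x^4-6x^2-2x+1&\theta,\ (\theta-1)(\theta+2)\\
16448&x^4-2x^3-6x^2+2&\theta,\ \theta+1,\ \theta-3\\
18736&x^4-2x^3-5x^2+4x+5&\theta+1,\ \theta-3;\ \ \theta^2-\theta-1\,[4]\\\hline
122821&x^5-2x^4-4x^3+4x^2+3x-1&\theta,\ \theta\pm1,\ \theta^2-2\\
138917&x^5-6x^3-2x^2+3x+1&\theta,\ 2\theta+1,\ (\theta-1)(\theta+2)\\
147109&x^5-2x^4-4x^3+5x^2+3x-2&\theta\pm1,\ \theta(\theta-2)\\
170701&x^5-x^4-6x^3+4x+1&\theta,\ \theta\pm1,\ (\theta^2+\theta-1)(\theta^2-\theta-1)
\end{array}\]
\caption{The other fields}\label{abs}
\end{table}

Every field in Tables \ref{rel} and \ref{abs} is thus excluded. Only $d=136$ and $d=21200$ remain, each with $T=2$ and $q=2$. This proves Theorem \ref{main}, and with it Theorem A. \qed

\end{document}
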